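\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\claim}[2]{\par\smallskip\noindent{\sc Claim #1:} {\sl #2}\par\smallskip}
\newcommand{\parag}[1]{\paragraph*{\em #1}}
\newcommand{\dfn}[1]{{\sf\em #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\AZD}{\sA^{\Z^D}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fz}{\mathsf{z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\xe}{\mathrel{{\oplus}{=}}}
\newcommand{\Seq}{\mathsf{seq}}
\newcommand{\Loop}{\mathsf{loop}}

\title{Irrational eigenvalues in reversible cellular automata}
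\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sA$ be a finite alphabet, and let $\mu$ be the uniform Bernoulli
measure on $\AZD$. A surjective cellular automaton preserves $\mu$, and so
acts on $L^2(\mu)$. Under various extra hypotheses, the eigenvalues of this
action are known to be roots of unity. We show that this fails in general. For
every $D\geq3$ and every real algebraic number $\alpha$, some reversible
cellular automaton on $\Z^D$ has the eigenvalue $\exp(2\pi i\alpha)$. The same
holds for many transcendental numbers, including $\pi$ and $e$. Thus an
irrational rotation can be a measurable factor of a cellular automaton with
the uniform measure. We also obtain reversible cellular automata with singular
continuous spectrum. The construction combines critical percolation with
computation on uninitialized memory.
\end{abstract}

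Many cellular automata (CA) oscillate forever when started from a random
configuration. The usual mechanism is that some pattern seals off a finite
region, which must then repeat itself with an integer period. For a surjective
CA with the uniform measure, lasting oscillations are recorded by the
eigenvalues of the Koopman operator. These have been studied by
Garc\'ia-Ramos \cite{GR1,GR2}, by Chemlal \cite{Ch}, and, in arbitrary
dimension, by Ait Sadi and Chemlal \cite{AC}. Each of these works excludes
irrational frequencies for some class of automata. They leave the following
questions.
\begin{enumerate}
\item\label{Q:irr} Can a surjective CA, with the uniform measure, have an
eigenvalue which is not a root of unity?
\item\label{Q:which} If so, which numbers can occur?
\item\label{Q:sc} Can its spectrum have a singular continuous part?
\end{enumerate}
We answer \#\ref{Q:irr} and \#\ref{Q:sc} affirmatively, with reversible CA, in
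every dimension $D\geq3$. In \S\ref{S:rings} we define a family of reversible
CA in which small machines circulate on percolation loops. In
\S\ref{S:programs} we program these machines, and in \S\ref{S:parents} we show
that a machine can find and read a larger one. The main results are in
\S\ref{S:spectra}. Theorem \ref{T:eigen} realizes the eigenvalue
$\exp(2\pi i\alpha)$ for every $\alpha$ which can be approximated by uniform
threshold circuits of constant depth, and in particular for every real
algebraic $\alpha$. Proposition \ref{P:computable} shows that $\alpha$ must in
any case be computable. Together these partly answer \#\ref{Q:which}. Theorem
\ref{T:sc} answers \#\ref{Q:sc}. We do not settle the cases $D=1$ and $D=2$.

\parag{Background:}
Three kinds of hypothesis are known to rule out an irrational frequency.
\begin{itemize}
\item[\bf(a)] {\em Continuity.} In any dimension, the eigenvalue of a
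continuous eigenfunction is a root of unity \cite{AC}.
\item[\bf(b)] {\em Ergodicity.} An ergodic CA has no irrational frequency. See
\cite{Ch} for $D=1$.
\item[\bf(c)] {\em Local periodicity.} If almost every orbit is eventually
periodic in every finite window, then the spectrum is discrete and rational
\cite{GR1}; see also \cite{AC}. This covers the $\mu$-equicontinuous CA of
dimension one \cite{GR2}.
\end{itemize}
A negative answer to \#\ref{Q:irr} for $D=1$ was announced in \cite{Pre}, but
the later paper \cite{AC} lists even the case of one-dimensional closing CA as
open. We know of no earlier example for \#\ref{Q:irr} or \#\ref{Q:sc} in any
dimension. Jahnel and K\"ulske \cite{JK} obtained an irrational rotation in a
different setting: a {\em stochastic} quasilocal dynamics on $\Z^3$, which
rotates a family of measures.

Irreversible CA can compute from random initial conditions by first erasing
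them \cite{BDPST}. This is impossible here, because the configuration is
uniformly distributed at every time. Our machines must therefore be found in
the initial configuration, with random contents in all their registers. We use
`conveyor belts' as in \cite{KR} to run the machines reversibly, and the
techniques of `catalytic' computation \cite{BC,Bar,BCKLS} to make their
initial contents irrelevant.

Each machine turns a dial at a rational speed, and corrects it by observing a
machine of twice its size, its {\em parent}. An infinite chain of such
corrections produces an irrational speed. Machines never write to one another,
so the countless other machines do no harm. The main difficulty is that a
machine passes its parent with a period which it does not know, and it has no
blank memory in which to record what it sees. We resolve this by splitting the
stream of observations into periodic components, whose phases can be recovered
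from any long enough fragment of the stream (\S\ref{S:phases}).

\subsubsection*{Preliminaries \& Notation}

Write $\ee(x):=\exp(2\pi ix)$. If $\varphi$ is a statement, then
$[\varphi]\in\{0,1\}$ is its truth value. The symbol $\oplus$ is bitwise
addition mod $2$, and ``$f\xe g$'' means that $f$ is replaced by $f\oplus g$.

\parag{Cellular automata:}
A \dfn{cellular automaton} is a continuous map $\Phi:\AZD\to\AZD$ which
commutes with the shifts $\sigma^\fz$, $\fz\in\Z^D$. It is \dfn{reversible} if
it is bijective. Every surjective CA preserves the uniform measure $\mu$
\cite{Hed,MK}. An \dfn{eigenvalue} of $\Phi$ is a number $\lambda$ such that
$f\circ\Phi=\lambda f$ for some nonzero $f\in L^2(\mu)$. The \dfn{spectral
measure} of $g\in L^2(\mu)$ is the measure $\varsigma_g$ on $\R/\Z$ with
$\int\ee(jx)\,d\varsigma_g(x)=\int(g\circ\Phi^j)\,\bar g\,d\mu$ for $j\geq0$.
Recall that $\ee(\alpha)$ is an eigenvalue iff some $\varsigma_g$ has an atom
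at $\alpha$.

\parag{Threshold circuits:}
Let $\TC$ be the class of functions on binary strings which are computed by
DLOGTIME-uniform threshold circuits of constant depth and polynomial size. It
is closed under composition, and under polynomially many parallel
applications. We need two further facts.
\begin{itemize}
\item[(T1)] A function with polynomially bounded output length is in $\TC$ iff
its output bits are defined by a first-order formula with majority
quantifiers, whose variables range over input positions, and whose atoms are
input bits and the relations $<,+,\times$. See \cite{BIS} and
\cite[Thm.~1.17]{Imm}.
\item[(T2)] Iterated addition, iterated multiplication and division of
integers are in $\TC$. So is iterated multiplication of polynomials over $\Z$
\cite{HAB}.
\end{itemize}
Call $\alpha\in\R$ \dfn{$\TC$-approximable} if some $\TC$ function, given $k$
in unary, returns an integer $a$ with $|\alpha-a2^{-k}|\leq2^{-k}$. Every real
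algebraic number is $\TC$-approximable \cite{Jer}. So are $e$, $\pi$ and
$\log2$, by (T2) and geometrically convergent series.

\parag{Percolation:}
Colour the sites of the triangular lattice black or white by independent fair
coins. Every triangle has zero or two bichromatic edges. If we cross a
bichromatic edge with black on our left, we enter a triangle, whose other
bichromatic edge is the \dfn{successor} of the first. The orbits of the
successor map are called \dfn{loops}.
\begin{itemize}
\item[(P1)] A given edge lies on a loop of diameter at least $R$ with
probability $R^{-1/4+o(1)}$. This is the two-arm exponent \cite{SW}. In
particular, all loops are almost surely finite.
\item[(P2)] The expected number of loops of diameter at least $R$ which meet a
given $R\times R$ square is bounded independently of $R$. This is a standard
consequence of the RSW and BK inequalities; see \cite{AB}.
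\item[(P3)] A lattice square (i.e.\ rhombus) has a black crossing between two
given opposite sides with probability $1/2$, by self-duality.
\end{itemize}

\section{Rings and Agents}\label{S:rings}

We work in $\Z^3$, with two \dfn{layers}. Layer 1 slices $\Z^3$ into the
planes $z_3=\mathrm{const}$, with coordinates $(z_1,z_2)$. Layer 2 slices it
into the planes $z_2=\mathrm{const}$, with coordinates $(z_1,z_3)$. Make each
plane a triangular lattice by joining $\fz$ to $\fz+(1,0)$, $\fz+(0,1)$ and
$\fz+(1,1)$. These three edges \dfn{belong} to $\fz$. In each layer, every
site has a colour, and every edge has a \dfn{coin} in $\{0,1\}$. These
\dfn{static data} will never change.

Every edge has a main \dfn{port} and a spare port, located at the site to
which it belongs. Define a permutation $\Pi$ of the ports of each layer as
follows. From the main port of a bichromatic edge we go to the main port of
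its successor, passing first through the spare port of the original edge if
its coin is $1$. All other ports are fixed. The orbits of $\Pi$ are
\dfn{rings}, and the \dfn{length} of a ring is its number of ports. The
\dfn{gate} of $\fz$, in either layer, is the main port of the edge from $\fz$
to $\fz+(1,0)$.

\begin{lemma}\label{L:rings}
Let $N$ be the length of the ring through a given gate, for uniformly random
static data. If $\ell$ is large enough, then:
\begin{itemize}
\item[\bf(a)] $\Pr(N>\ell)\leq\ell^{-1/9}$.
\item[\bf(b)] $\Pr\bigl(\ell\leq N\leq\ell^2\text{ and }\gcd(N,m)=1\bigr)
\geq\ell^{-1/5}$ for every integer $m\in[1,2\ell]$.
\end{itemize}
\end{lemma}
\begin{proof}
If the loop has $k$ edges and diameter $R$, then $k\leq N\leq2k$ and
$k=O(R^2)$. Thus (P1) gives $\Pr(N>\ell)\leq\ell^{-1/8+o(1)}$, which implies
{\bf(a)}.

{\bf(b)} Let $R:=\ell^{2/3}$. Consider loops with diameter at least $R$ and
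fewer than $\ell$ edges. By (P2), the expected number of gates which they
occupy in an $R\times R$ square is $O(\ell)$. So a given gate lies on one with
probability $O(\ell^{-1/3})$. Hence
\[
\Pr(\ell\leq k\leq\ell^2/2)\ \geq\
\ell^{-1/6+o(1)}-O(\ell^{-1/3})-\ell^{-1/4+o(1)}\ =\ \ell^{-1/6+o(1)}.
\]
Given such a $k$, the variable $N-k$ is binomial. Its distribution is
unimodal, with maximum $O(\ell^{-1/2})$. Thus the conditional probability that
$d$ divides $N$ is $1/d+O(\ell^{-1/2})$, uniformly in $d$. By
inclusion--exclusion over the $\ell^{o(1)}$ divisors of $m$, the conditional
probability that $\gcd(N,m)=1$ is
$\prod_{p\mid m}(1-1/p)+O(\ell^{-1/2+o(1)})=\ell^{-o(1)}$.
\end{proof}

\parag{Cells:}
Let $b:=4000$. Let $K$ be a power of $2$, and fix finite sets of
\dfn{register} names and \dfn{flag} names; these will be chosen later. Every
port holds one \dfn{cell}, which consists of:
\begin{itemize}
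\item a \dfn{wall bit} and a $b$-bit \dfn{label}, which travel with the cell
and never change;
\item one $b$-bit \dfn{digit} for each register;
\item a \dfn{forward} and a \dfn{return} \dfn{carriage}. Each carriage has an
occupancy bit, a \dfn{lap number} in $\Z/K$, and one bit for each flag. An
occupied carriage is a \dfn{head}.
\end{itemize}
The alphabet $\sA$ lists the static data and the twelve cells at a site. Under
$\mu$, all these components are independent and uniform.

If the cell $y$ is at the port $p$, then $y+1$ denotes the cell at
$\Pi^{-1}(p)$. We call $y$ \dfn{first} if its wall bit is $1$, and \dfn{last}
if $y+1$ is first. One step of $\Phi$ has three stages.
\begin{enumerate}
\item Every head applies a permutation to its flags and the digits of its
cell. The permutation is given by a fixed \dfn{table}. It depends on the
head's direction and lap number, on whether the cell is first or last, and on
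the cell at the gate of the same site in the {\em other} layer. Layer 1 acts
before layer 2, and within a layer forward heads act before return heads.
\item Each forward carriage moves from $y$ to $y+1$, unless $y$ is last, in
which case it becomes the return carriage of $y$. Each return carriage moves
from $y$ to $y-1$, unless $y$ is first, in which case it becomes the forward
carriage of $y$ and its lap number increases by $1$.
\item Each cell moves from its port $p$ to $\Pi(p)$.
\end{enumerate}
Each of these actions is a local permutation, chosen using only data which
that action leaves unchanged. So $\Phi$ is a reversible CA, whatever the
table.

A \dfn{run} is a sequence of cells $y,y+1,\ldots$ from a first cell to the
next last cell. An \dfn{agent of size $n$} is a run of $n$ cells which
contains exactly one head; we only consider sizes $n\geq4$ which are powers of
$2$. An agent remains an agent forever. Its head makes one \dfn{lap} every
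$2n$ steps. A \dfn{tick} consists of $K$ laps, and begins when the head is the
forward carriage of the first cell and has lap number $0$. Put
\[
\tau:=2nK,\qquad X:=2^{4n},\qquad\Lambda:=X^{200},\qquad
M:=X^{1000}=\Lambda^5=2^{bn}.
\]
We write $M_n$, etc., when $n$ varies. Note that $X_{2n}=X_n^2$ and
$M_{2n}=M_n^2$. A tick lasts $\tau$ steps. Each register of the agent holds an
integer in $[0,M)$, with its least significant digit in the first cell.

\begin{example}\label{X:still}
While a head moves forward through an agent, stages 2 and 3 cancel, so it
stays at one port for $n$ steps. Meanwhile $n$ consecutive cells
$y,y+1,\ldots,y+n-1$ of the other layer pass through the gate of that site.
\end{example}

\section{Programs}\label{S:programs}

A \dfn{number} is a tuple of distinct registers, read as an integer modulo the
appropriate power of $M$. A \dfn{test} is a statement of the form $g=1$,
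$Z<Z'$, $Z=Z'$ or $Z=j$. Here $g$ is a flag, $Z,Z'$ are disjoint numbers of
equal length, and $j$ is a constant. An \dfn{instruction} has the form
``$\iota$ if $\varphi$'', where $\iota$ is one of the involutions
\[
f\xe1,\qquad R\xe R',\qquad Z\mapsto-1-Z,\qquad Z\mapsto-Z
\]
($f$ is a flag, and $R\neq R'$ are registers), and $\varphi$ is a conjunction
of tests on data which $\iota$ does not change.

We will repeatedly use two standard identities \cite{Bar,BCKLS}. Whatever the
initial values of the spare flags $g,g'$, the sequence
\begin{equation}\label{E:and}
f\xe gg';\ \ g\xe\varphi;\ \ f\xe gg';\ \ g'\xe\psi;\ \ f\xe gg';\ \
g\xe\varphi;\ \ f\xe gg'
\end{equation}
performs $f\xe\varphi\psi$, and the sequence
\begin{equation}\label{E:if}
\iota\text{ if }g=1;\quad g\xe\varphi;\quad\iota\text{ if }g=1
\end{equation}
performs ``$\iota$ if $\varphi$''.

\begin{lemma}\label{L:instr}
With suitable table entries, any given instruction is executed in a fixed
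number of laps by agents of all large sizes. This uses finitely many auxiliary
flags and registers, whose initial contents are arbitrary and may be changed.
\end{lemma}
\begin{proof}
A permutation of the flags takes one lap. So do $R\xe R'$ and the bitwise
complement $Z\mapsto-1-Z$, even when controlled by a flag.

Next we use the adder of \cite{CDKM}, with a flag $c$ as carry. Moving
forward, the head applies $x\xe c;\ x'\xe c;\ c\xe xx'$ to successive bits
$x,x'$ of $Z,Z'$. This puts the next carry in $c$. On its return it undoes
these operations bit by bit, following each undoing with $x\xe x'\oplus c$. The
result is $Z\mapsto Z+Z'+c$, with $Z'$ and $c$ unchanged. (For numbers with
several registers, make all the forward passes first, and then the return
passes in reverse order.) Conjugating by the complement gives
$Z\mapsto Z-Z'-c$.

Let $Z'$ and $c$ be auxiliary. The sequence
\[
Z\mapsto Z-Z'-c;\quad c\xe g;\quad Z\mapsto Z+Z'+c;\quad c\xe g
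\]
adds $(-1)^cg$ to $Z$. If we conjugate it by ``complement $Z$ if $c=1$'', then
it adds $g$. Since $-Z=(-1-Z)+1$, we can now perform ``$\iota$ if $g=1$'' for
all four involutions.

By (\ref{E:and}) and (\ref{E:if}), it remains to perform $f\xe\varphi$ for
each test $\varphi$. Run the adder on $-1-Z$ and $Z'$, add the final carry to
$f$, and undo everything else. This performs $f\xe[Z<Z'+c]$. By (\ref{E:and})
we can perform $f\xe[c=0][Z<Z'+c]$. Doing so for both values of $c$ gives
$f\xe[Z<Z']$. Next, $[Z=Z']=1\oplus[Z<Z']\oplus[Z'<Z]$. Finally, for any $Z'$
we have $[Z=0]=[Z\leq Z']\oplus[Z-1<Z']$, where $Z-1$ is reduced modulo the
relevant power of $M$. The test $Z=j$ follows by subtracting $j$ and then
adding it back.
\end{proof}

Let $r$ be an integer, to be fixed in \S\ref{S:spectra}, and let $h:=2r+1$.
Among the registers are:
\begin{itemize}
\item the \dfn{clock} $C=\sum_{j<2h+4}C_jM^j$;
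\item the \dfn{dial} $Y\in\Z/M^2$, and the \dfn{hand} $H\in[0,M)$;
\item the \dfn{sensors} $V_0,V_1,\ldots$, one for each of the channels below.
\end{itemize}
A \dfn{channel} is one of the following $b$-bit functions of a cell. Channel
$0$ is its label. Channel $1$ is its \dfn{status}: the wall bit, the two
occupancy bits, and whether the forward lap number is $0$ (padded with zeros).
The other channels are its digits of $C$, $Y$ and $H$.

A \dfn{program of height $0$} is an instruction, and takes one tick. A
\dfn{program of height $k+1$} takes $M^{k+1}$ ticks, and is built from programs
of height $k$ in one of two ways. The program $\Loop(P)$ runs $P$ once for
each value of $C_k$. The program $\Seq(P_0,\ldots,P_m)$ runs $P_j$ when
$C_k=j$, and is idle when $C_k>m$. We can raise the height of $P$ by passing
to $\Seq(P)$, and will do so without comment. Programs do not depend on $n$,
and only have to work for large $n$.

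Given a \dfn{main program} of height $r$, choose the table so that every tick
does the following.
\begin{itemize}
\item[\bf(i)] In the forward half of lap $0$, for each $j$, the head adds
(bitwise) channel $j$ of the cell which it sees in the other layer to its
current digit of $V_j$. Lap $0$ does nothing else.
\item[\bf(ii)] Each instruction of the main program is executed, with extra
tests $C_i=j$ which specify its place in the program, and the tests
$C_r=\cdots=C_{h-1}=0$.
\item[\bf(iii)] The clock is increased by $1$.
\end{itemize}
This is possible by Lemma \ref{L:instr}. We add idle laps to make $K$ a power
of $2$. Thus the main program determines the alphabet and $\Phi$.

A \dfn{round} consists of $M^h$ ticks, numbered by $C\bmod M^h$. It lasts
$T:=\tau M^h$ steps, and its \dfn{round number} is $\nu:=\lfloor C/M^h\rfloor$.
The main program runs once in each round, during the first $M^r$ ticks, which
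form the \dfn{window}. Ticks outside the window leave $Y$ and $H$ unchanged.

\parag{Height of a predicate:}
A \dfn{predicate} is a bit $\varphi$ which depends on some arguments in
$[0,M)$, and perhaps also on the orbit, the agent and the round. Suppose its
arguments are held in registers other than the sensors, the auxiliary
registers and $C_0,\ldots,C_{k-1}$. We say $\varphi$ \dfn{has height $k$} if,
for any such placement, some program of height $k$ performs $f\xe\varphi$
whenever it runs inside the main program. This program may use private
\dfn{scratch} flags and registers, with arbitrary initial contents. Apart from
these, the target flag $f$, the clock, the sensors and the auxiliaries, it
must leave everything as it found it.

We regard $(\varphi(x))_{x\in[0,M)^s}$ as a binary string, so strings also
have heights. A height is \dfn{bounded} if it is at most a constant which does
not depend on $r$ or on the main program. Keeping heights bounded is what will
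allow us to choose $r$ without circularity.

\begin{lemma}\label{L:closure}
Consider predicates of height $k$, and let $x$ range over $[0,M)^s$.
\begin{itemize}
\item[\bf(a)] The negation of one, the conjunction of two, and the mod $2$ sum
of any fixed number of them have height $k+1$.
\item[\bf(b)] If $\varphi$ does not involve the number $Z$, then a program of
height $k+s+1$ can add $\#\{x:\varphi(x)\}$ to $Z$, or subtract it.
\item[\bf(c)] The predicate $\#\{x:\varphi(x)\}=\#\{x:\psi(x)\}$ has height
$k+2s+4$.
\end{itemize}
\end{lemma}
\begin{proof}
{\bf(a)} Use a single $\Seq$, and (\ref{E:and}) for the conjunction.

{\bf(b)} The maps $Z\mapsto Z\pm1$ are the two products of the involutions
$Z\mapsto-1-Z$ and $Z\mapsto-Z$. So by (\ref{E:if}), a single $\Seq$ adds
$\pm\varphi(x)$ to $Z$. Enclose it in $s$ loops, whose counters serve as $x$.

{\bf(c)} Let $\Delta$ be the difference of the two cardinalities, and let $Z$
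be a scratch number with $s+1$ registers. The predicate $Z+\Delta=z$ has
height $k+s+2$: add $\Delta$, test, and subtract $\Delta$. Now loop over
$z\in[0,M^{s+1})$, performing $f\xe[Z=z][Z+\Delta=z]$. The total effect is
$f\xe[\Delta=0]$, because $|\Delta|<M^{s+1}$.
\end{proof}

\begin{prop}\label{P:tc}
Apply a fixed $\TC$ function to a fixed number of strings of length $M^s$ and
height $k$. The output has height $k+k'$, where $k'$ depends only on the
function and on $s$.
\end{prop}
\begin{proof}
Use (T1), and code positions by $s$-tuples in lexicographic order. Everything
in (T1) can be expressed through order, Boolean connectives and equality of
cardinalities. Indeed, $\exists x\,\varphi$ says that
$\#\{x:\varphi\}\neq\#\emptyset$. The relation $x+y=z$ says that $y\leq z$ and
$\#\{u:u<x\}=\#\{u:y\leq u<z\}$. The relation $xy=z$ says that
$\#\{(u,v):u<x,\,v<y\}=\#\{(u,v):u<z,\,v=0\}$. A majority quantifier says that
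$\#\{x:\varphi\}=\#\{x:x\leq z\}$ for some $z$ in the upper half of the range.
Now apply Lemma \ref{L:closure}(a,c) inductively to the formula.
\end{proof}

\begin{example}\label{X:digits}
A constant $j$ is described by the string $([x=j])_x$, which has height $0$
however large $j$ is. The same goes for the content of one register. Hence, by
Proposition \ref{P:tc}, the binary digits of a register have bounded height.
The binary digits of a number $(R_j)_j$ also have bounded height, {\em however
many registers it has}, because bit $l$ of $R_x$ is the single sum
$\bigoplus_j[x=j]\cdot\mathrm{bit}_l(R_j)$. So we may use $h$, and long parts
of the clock, as inputs to $\TC$ functions.
\end{example}

\section{Parents}\label{S:parents}

The main result of this section is Proposition \ref{P:parent}. Everything here
holds for any $r$ and any main program.

\subsection{Generic Configurations}

Let $\dB_n:=[-X^3,X^3]^3$, and call a ring \dfn{near} if it has a port in
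$\dB_n$. A configuration is \dfn{$n$-generic} if its orbit has the following
properties.
\begin{itemize}
\item[(G1)] Every near ring has length at most $X^{90}$.
\item[(G2)] Let $y\neq y'$ be cells on near rings of the same layer, and
suppose the ring of $y$ has length at least $n/2$. Then the words of $n/2$
consecutive labels starting at $y$ and at $y'$ are different.
\item[(G3)] For each $t\in[0,\tau)$, every near ring of length at least $X$
carries an agent of size $n$ which begins a tick at time $t$.
\item[(G4)] Every near ring of length $N\in[X,X^2]$ visits a site whose gate
in the other layer lies on a ring of length $N'\in[X^2,X^4]$, with
$\gcd(N',2N)=1$.
\item[(G5)] When an agent of size $n$ on a near ring begins a tick at a time
in $[0,\tau)$, this tick is outside the window, and $4\leq H\leq M-5$.
\item[(G6)] Suppose agents of sizes $n$ and $2n$ on near rings both begin a
tick at the same time in $[0,2\tau)$, with clocks $C$ and $C'$. Then
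$(2C'-C)\bmod M^h$ lies in $[2M^{2r},M^h-M^r]$.
\end{itemize}

\begin{lemma}\label{L:generic}
A $\mu$-random configuration is $n$-generic with probability $1-O(1/X)$.
\end{lemma}
\begin{proof}
There are $O(X^9)$ ports in $\dB_n$. So by Lemma \ref{L:rings}(a), (G1) fails
with probability $O(1/X)$. For (G2), (G3), (G5) and (G6), we condition on
static data satisfying (G1). For large $n$, the near rings then have at most
$X^{100}$ cells in total.

(G2) \ If the two words agree, then $y+i$ and $y'+i$ have the same label for
all $i<n/2$. These pairs form a loopless graph with at least $n/2$
non-isolated vertices, so they impose at least $n/4$ independent equations.
The failure probability is at most $X^{200}2^{-bn/4}=X^{-50}$.

(G3) \ The ring contains at least $X/2n$ disjoint blocks of $n+1$ cells.
Independently, each block begins with the required agent with probability
$2^{-(n+1)}2^{-2n}/K$. The failure probability is at most
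$\tau X^{100}\exp(-2^n/4nK)$.

(G5), (G6) \ The map $\Phi$ preserves $\mu$ and the static data. So at any
given time the digits are uniform, and independent of the static data, walls
and carriages. A union bound over times and ports gives a failure probability
of $O(\tau X^{200}/M)$, because $h=2r+1$.

(G4) \ By symmetry, consider a ring of layer 1. It visits at least $X/6$
sites. Suppose $z_2$ takes fewer than $X^{9/20}$ values on it. Then $z_1$
takes at least $X^{11/20}/6$ values. The black path which runs along the loop
therefore crosses a row of $\Omega(X^{1/10})$ disjoint squares of side
$\lceil X^{9/20}\rceil+2$. There are only polynomially many possible rows, so
by (P3) this has probability $\exp(-\Omega(X^{1/10}))$.

Otherwise, the ring meets at least $X^{9/20}$ planes of layer 2. These are
independent of each other and of layer 1. Choose one visited site in each. By
Lemma \ref{L:rings}(b) with $\ell=X^2$ and $m=2N$, each of these sites is
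suitable with probability at least $X^{-2/5}$. So all of them fail with
probability at most $\exp(-X^{1/20})$. Now sum over the $O(X^9)$ near rings.
\end{proof}

The last paragraph is the only place where we use three dimensions.

Call an agent of size $n$ \dfn{well placed} if its ring lies in $\dB_n$ and
has odd length $N\in[X,X^2]$. For the rest of \S\ref{S:parents}, we fix a well
placed agent of large size $n$, in a configuration which is both $n$-generic
and $2n$-generic.

\subsection{Phases}\label{S:phases}

Fix a round, and number all ticks by integers, starting from $0$ at the
beginning of this round. Let $W_j(c)$ be the word added to $V_j$ during tick
$c+1$. For $u\in\Z$, the \dfn{$u$th sample time} is the beginning of tick
$uM+1$. Let $y_u$ be the cell which the head sees at that time. By Example
\ref{X:still}, the word $W_0(uM)$ lists the labels of $y_u,\ldots,y_u+n-1$,
and the first digit of $W_j(uM)$ is channel $j$ of $y_u$.

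The agent cannot store these words, but it can form linear combinations of
them.

\begin{lemma}\label{L:read}
Let $w_1,\ldots,w_{M-1}$ be bits, which may depend on a constant $k$, on
$S:=\sum_{k\leq i<h}C_iM^i$, and on further arguments. Suppose their height is
bounded, uniformly in $k$. Then for some bounded $k\geq3$ there is a program
of height $k$ which, given $l$, performs
\[
f\ \xe\ \bigoplus_{0<i<M}w_i\cdot\mathrm{bit}_l\bigl(W_j(S+iM^{k-1})\bigr).
\]
\end{lemma}
\begin{proof}
Put $w_0=w_M=0$, and let $R$ be a scratch register. If the program
$P:=\Seq(R\xe V_j,\ R\xe V_j)$ starts at tick $c$, then it performs
$R\xe W_j(c)$. By Proposition \ref{P:tc}, some program $P'$ of bounded height
performs $f\xe(w_i\oplus w_{i+1})\,\mathrm{bit}_l(R)$. Choose $k$ so that both
have height $k-2$, and run $\Loop(\Seq(P,P'))$ with $i=C_{k-1}$. This program
starts at tick $S$. Let $R_i$ be the content of $R$ after $P$ has run with
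counter $i$. Then $R_i\oplus R_{i-1}=W_j(S+iM^{k-1})$, and
\[
\bigoplus_{0\leq i<M}(w_i\oplus w_{i+1})R_i\ =\
\bigoplus_{0<i<M}w_i\,(R_i\oplus R_{i-1}).\qedhere
\]
\end{proof}

The next lemma provides weights which recover a periodic sequence at a
prescribed phase, without knowledge of its period.

\begin{lemma}\label{L:interp}
For each odd $L\leq\Lambda$, let $a_L\in[1,L]$ be an integer. Suppose that
$a_L\equiv a_{L'}\pmod{L'}$ whenever $L'$ divides $L$. Then there are bits
$w_1,\ldots,w_{M-1}$, computable from the list $(a_L)$ in $\TC$, such that
\[
\bigoplus_iw_i\,v(i)\ =\ v(a_L)
\]
for every odd $L\leq\Lambda$ and every $L$-periodic $v:\Z\to\{0,1\}$.
\end{lemma}
\begin{proof}
Let $L$ and $L'$ range over the odd integers in $[1,\Lambda]$. In
$\mathbb{F}_2[z]$, define
\[
F_L:=\prod_{m=1}^{L-1}\ \sum_{j=1}^{L-1}z^{jm},\qquad
E_L:=F_L\prod_{L'>L}(1+F_{L'}),\qquad
w(z)=\sum_iw_iz^i:=\sum_Lz^{a_L}E_L.
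\]
Then $w_0=0$ and $\deg w\leq\Lambda^4+\Lambda<M$. By (T2), $w$ is computable
in $\TC$.

Let $\zeta\in\overline{\mathbb{F}}_2$ be a root of unity of order
$m\leq\Lambda$. If $m<L$, then the $m$th factor of $F_L(\zeta)$ is $L-1=0$. If
$m=L$, then every factor is $1$. It follows that $E_L(\zeta)=[L=m]$, so
$w(\zeta)=\zeta^{a_m}$. By the congruence hypothesis, $w(\zeta)=\zeta^{a_L}$
whenever $\zeta^L=1$. Since $L$ is odd, $z^L-1$ has simple roots. Thus
$w\equiv z^{a_L}$ modulo $z^L-1$, which is the assertion.
\end{proof}

The \dfn{record} of the round is the string
$\bigl(W_0(uM),W_1(uM)\bigr)_{0\leq u<M}$. Although it is never stored, the
agent can consult it as often as it likes.

\begin{prop}\label{P:record}
The record has bounded height.
\end{prop}
\begin{proof}
Fix $j\in\{0,1\}$ and $l$, and let $v(u):=\mathrm{bit}_l(W_j(uM))$ for all
$u\in\Z$.

\claim{1}{$v$ is a mod $2$ sum of sequences with odd periods at most $\Lambda$.}

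The label and status of a cell are unaffected by stage 1. They repeat after
$2\ell K$ steps, where $\ell$ is the length of the cell's run (or of its ring,
if that has no wall). Split $v$ into summands, according to the port at which
the head stands and the cell $y_u$ which it sees. This cell lies on a near
ring, of some length $N'$. The summand is then obtained by sampling, at
intervals of $\tau M$ steps, a function of time with period
$N\cdot N'\cdot2\ell K$. By (G1), this period is at most
$2KX^{182}\leq\Lambda$. Since $\tau M$ is a power of $2$ exceeding $\Lambda$,
the odd part of this period is a period of the sampled sequence. This proves
Claim 1.

Now, given $u$, $k$ and $S$, let $a_L\in[1,L]$ solve
\[
S/M+a_LM^{k-2}\ \equiv\ u\pmod L .
\]
For odd $L$ the solution exists and is unique, so the congruence hypothesis of
Lemma \ref{L:interp} holds. By (T2), Proposition \ref{P:tc} and Example
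\ref{X:digits}, the resulting weights have bounded height, uniformly in $k$.
Applying Lemma \ref{L:interp} to each summand in Claim 1 gives
$\bigoplus_iw_i\,v(S/M+iM^{k-2})=v(u)$. So the program of Lemma \ref{L:read}
performs $f\xe v(u)$, whatever its starting tick $S$.
\end{proof}

\subsection{Tours}

Write $\lambda(u):=W_0(uM)$, a word of $n$ labels. A \dfn{tour} is a triple
$(u,\delta,\ell)$, with $0\leq u,\delta\leq\Lambda$ and $\ell\in[X^2,X^4]$
odd, such that:
\begin{itemize}
\item $\lambda(u)$ has no period less than $n/2$;
\item for $0\leq i<\ell$, the word $\lambda(u+(i+1)\delta)$ begins with the
last $n-1$ labels of $\lambda(u+i\delta)$;
\item $\ell$ is the least $i>0$ with $\lambda(u+i\delta)=\lambda(u)$.
\end{itemize}

\begin{lemma}\label{L:tour}
{\bf(a)} A triple in the above range is a tour iff the ring of $y_u$ has
length $\ell$ and $y_{u+i\delta}=y_u+i$ for $0\leq i\leq\ell$. We then say
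that this ring is \dfn{toured}.

{\bf(b)} The set of toured rings is nonempty, and is the same in every round.
\end{lemma}
\begin{proof}
{\bf(a)} The first condition on a tour forces the ring of $y_u$ to have length
at least $n/2$. By (G2) and induction, the second then gives
$y_{u+i\delta}=y_u+i$. By (G2) again, the third says that the ring has length
$\ell$. The converse is also immediate from (G2).

{\bf(b)} Take a site and a ring of length $N'$ as in (G4). Since $\tau M$ is
invertible mod $N$, there is some $u<N$ such that the head is at this site at
every sample congruent to $u$ mod $N$. Since $\gcd(N',2N)=1$, there is some
$\delta<NN'\leq\Lambda$ with $\delta\equiv0\pmod N$ and
$\delta\tau M\equiv1\pmod{N'}$. By {\bf(a)}, $(u,\delta,N')$ is a tour.

Now let $y$ be a cell on a ring of length $\ell$. The position of the head at
sample $u$ depends only on $u\bmod N$, and that of $y$ only on $u\bmod\ell$.
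Hence
\begin{equation}\label{E:mod}
\text{whether $y_u=y$ depends only on $u\bmod N\ell$.}
\end{equation}
Changing the round shifts the sample numbers by a constant. So a tour in one
round gives a tour of the same ring in any other round, if we shift $u$ and
reduce it mod $N\ell\leq\Lambda$.
\end{proof}

The sample times of all rounds are congruent modulo $2\tau$, which is the
length of a tick for size $2n$. A \dfn{candidate} is an agent of size $2n$ on
a toured ring which begins a tick at every sample time. Candidates exist, by
Lemma \ref{L:tour}(b) and (G3) for $2n$. The \dfn{parent} of our agent is the
candidate whose first $n$ labels form the lexicographically least word. It is
unique by (G2), and is the same in every round. We mark its registers with
primes, and put $Q':=\lfloor2C'/M^h\rfloor\bmod4M^h$.

\begin{prop}\label{P:parent}
{\bf(a)} The parent is well placed.

{\bf(b)} At all sample times in one window of our agent, the parent is outside
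its own window, and $Q',Y',H'$ have the same values. From one round of our
agent to the next, $Q'$ increases by $1$ modulo $4M^h$.

{\bf(c)} These values of $Q',Y',H'$, and the first $n$ labels of the parent,
have bounded height.
\end{prop}
\begin{proof}
{\bf(a)} Its ring has odd length in $[X^2,X^4]$ and meets $\dB_n$, so it lies
in $\dB_{2n}$.

{\bf(b)} Consider the times when both agents begin a tick. The residue
$\rho:=(2C'-C)\bmod M^h$ is the same at all of them, so (G6) applies to it. If
our agent is beginning tick $c<M^r$ of its round, then
\[
2C'\bmod M^h\ =\ \rho+c\ \in\ [2M^{2r},M^h).
\]
Thus $Q'$ is constant during the window. Also, the parent's tick number
$C'\bmod M^{2h}$ is at least $M^{2r}=M_{2n}^r$. So the parent stays outside its
window, and its ticks leave $Y'$ and $H'$ unchanged. Finally, $2C'$ increases
by $M^h$ in each round of our agent.

{\bf(c)} The statuses recorded along a tour show all the walls of its ring. In
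a run of $2n$ cells the statuses have period $2\tau$, so they are the same at
all sample times. The record therefore shows whether such a run is a
candidate: its only head must be the forward carriage of its first cell, with
lap number $0$. Tours, candidates and the parent are thus first-order definable
from the record. So, for each of the $2n$ cells $y$ of the parent, a $\TC$
function of the record returns some $u\leq2\Lambda^2$ with $y_u=y$. By
Propositions \ref{P:tc} and \ref{P:record}, this $u$ and the label of $y$ have
bounded height.

It remains to read a digit of $y$. Let $P$ be the least odd positive integer
such that $\lambda(u+jP)=\lambda(u)$ for $0\leq j\leq\Lambda$. By
(\ref{E:mod}) we have $P\leq N\ell\leq\Lambda$, where $\ell$ is the length of
the parent's ring. So $P$ is also a $\TC$ function of the record. By (G2) and
(\ref{E:mod}), $y_{u+jP}=y$ for {\em all} $j\in\Z$. Apply Lemma \ref{L:read}
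with a single nonzero weight, at the index $i\in[1,P]$ for which
$S/M+iM^{k-2}\equiv u\pmod P$. This reads any chosen bit of any channel of
$y$, at some sample time in the window. (The order of the layers in stage 1
does not matter, because the parent is then in lap $0$.)

We use this only for the bits of $Y'$ and $H'$, and for those bits of $C'$
which form $Q'$; for other bits we set all weights to zero. By {\bf(b)}, the
result does not depend on $S$. Finally, we combine the different channels in a
single sum, as in Example \ref{X:digits}.
\end{proof}

\section{Spectra}\label{S:spectra}

We now write the main program. Each agent uses a \dfn{rate} $\beta\in[-1,1]$,
which is the same in every round, has bounded height, and satisfies
$\beta M^{h+4}/2\in\Z$. We will make two different choices of $\beta$ below.

Write the round number as $\nu=2m+s$, with $s\in\{0,1\}$. The rounds $2m$ and
$2m+1$ form a \dfn{pair}. The main program performs
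\begin{equation}\label{E:main}
Y\ \mapsto\ Y+(-1)^sH,\qquad\text{and then}\qquad H\ \mapsto\ H-(-1)^s\eta .
\end{equation}
To define $\eta$, let the \dfn{carry} of a round be
\[
\kappa\ :=\ \left\lfloor\frac{(Y\bmod M)+(-1)^sH}{M}\right\rfloor\ \in\
\{-1,0,1\},
\]
where $Y$ and $H$ are taken at the beginning of the round. Let $\kappa'$ be
the carry of the parent's {\em next} round. This is determined by $Y'$, $H'$
and $Q'$, because $\lfloor Q'/2M^h\rfloor$ is the parity of the parent's
current round. Let $q:=Q'\bmod2M^h$, and set
\begin{equation}\label{E:eta}
\eta\ :=\ \lfloor(m+1)\beta\rfloor-\lfloor m\beta\rfloor\ +\
\bigl[\,q-s\in\{0,1\}\,\bigr]\cdot\kappa' .
\end{equation}
The purpose of the hand is to make each carry visible one round in advance, so
that smaller agents can read it.

By Propositions \ref{P:tc} and \ref{P:parent}(c), $\eta$ has bounded height.
So, by Lemma \ref{L:closure}(b), (\ref{E:main}) is performed by a program of
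bounded height. {\em Let $r$ be such a bound.} This fixes $h$, then the main
program, and then $K$, $\sA$ and $\Phi$.

Let $\gG_n$ be the set of configurations which are $n'$-generic for all
$n'=n,2n,4n,\ldots$, and in which the ring through the layer 1 gate of the
origin has odd length in $[X,X^2]$. By Lemmas \ref{L:rings}(b) and
\ref{L:generic},
\[
\mu(\gG_n)\ \geq\ X^{-1/5}-O(1/X)\ >\ 0\qquad\text{for large $n$.}
\]
Let $\ba\in\gG_n$. By (G3) and (G2), this ring carries a unique agent $A_n$ of
size $n$ with least label word, and $A_n$ is well placed. Let $A_{2n}$ be its
parent, $A_{4n}$ the parent of $A_{2n}$, and so on. Let $\beta_{n'}$ be the
rate of $A_{n'}$, and define
\begin{equation}\label{E:omega}
\omega(\ba)\ :=\ \sum_{n'=n,2n,4n,\ldots}\frac{\beta_{n'}}{2\,T_{n'}M_{n'}^2}.
\end{equation}

\begin{prop}\label{P:dial}
Let $n$ be large and $\ba\in\gG_n$. There is a constant $\theta_0$ such that,
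at every time $t\geq0$ when $A_n$ begins a round, its dial satisfies
\[
Y/M^2\ \equiv\ \theta_0+t\,\omega(\ba)+O(1/M)\pmod1 .
\]
The implied constant is absolute.
\end{prop}
\begin{proof}
All implied constants in this proof are absolute. We argue for $A_n$; the same
argument applies to each $A_{n'}$.

\claim{1}{The two rounds of a pair use the same $\eta$. Their two terms
$(-1)^sH$ add up to $\eta$, as integers.}

By Proposition \ref{P:parent}(b), $q-s$ is the same in both rounds, unless $q$
passes from $2M^h-1$ to $0$. In that case the bracket in (\ref{E:eta})
vanishes both times. When the bracket is $1$, both windows fall in the same
round of the parent, after the parent's window, so they see the same
$\kappa'$. This proves the first assertion.

Hence each pair changes $H$ by $-\eta$ and then restores it. There may be one
unpaired round at the start. Since $|\eta|\leq2$, the hand stays within $4$ of
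its initial value, so by (G5) it never wraps around modulo $M$. The two terms
are therefore $H$ and $-(H-\eta)$. This proves Claim 1.

Let $G_n(t)$ be the sum of $(-1)^sH$ over the rounds of $A_n$ which begin in
$[0,t)$. Let $I_n(t)$ be the sum of $\eta$ over the even rounds among them. By
Claim 1, $G_n(t)=I_n(t)+O(M)$. If $Y_0$ is the initial value of $Y\bmod M$,
then the carries of all these rounds add up to
\begin{equation}\label{E:carry}
\lfloor(Y_0+G_n(t))/M\rfloor\ =\ I_n(t)/M+O(1).
\end{equation}

Now sum (\ref{E:eta}) over the even rounds. There are $t/2T+O(1)$ of them. The
floor terms telescope, even when the clock wraps around, because $m$ is
counted modulo $M^{h+4}/2$ and $\beta M^{h+4}/2\in\Z$. In each complete round
of the parent, exactly one even round of $A_n$ has $q\in\{0,1\}$. So each
carry of the parent is counted exactly once, with $O(1)$ exceptions at the two
ends of $[0,t)$. Using (\ref{E:carry}) for the parent, we get
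\[
I_n(t)\ =\ \frac{\beta_n\,t}{2T_n}+\frac{I_{2n}(t)}{M_{2n}}+O(1).
\]
Since $M_{2n}=M_n^2$, this says that
\[
\frac{I_n(t)}{M_n^2}\ =\ \frac{\beta_n\,t}{2T_nM_n^2}
+\frac{I_{2n}(t)}{M_{2n}^2}+O(M_n^{-2}).
\]
Iterate this identity. For fixed $t$ we have $I_{n'}(t)/M_{n'}^2\to0$ as
$n'\to\infty$, so $I_n(t)/M^2=t\,\omega(\ba)+O(M^{-2})$. Finally, when a round
begins at time $t$, the dial has advanced by $G_n(t)=I_n(t)+O(M)$.
\end{proof}

The next lemma is a standard way to pass from orbits to spectral measures.

\begin{lemma}\label{L:spectral}
Let $g$ be bounded and measurable, let $c>0$, and let $\theta:\gG\to\R/\Z$ be
measurable on a measurable set $\gG$. Suppose that
\[
\limsup_{N\to\infty}\ \Bigl|\frac1N\sum_{t<N}\ee(-t\theta(\ba))\,
g(\Phi^t\ba)\Bigr|\ \geq\ c\qquad\text{for all }\ba\in\gG.
\]
Then $\varsigma_g(E)\geq c^2\mu\{\ba\in\gG:\theta(\ba)\in E\}$ for every Borel
set $E$.
\end{lemma}
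\begin{proof}
By the ergodic theorem, the limits
$\lim_N\frac1N\sum_{t<N}g(\Phi^{t+j}\ba)\overline{g(\Phi^t\ba)}$ exist for
almost all $\ba$. They form a positive definite sequence, so they equal
$\int\ee(jx)\,d\varsigma_\ba(x)$ for some measure $\varsigma_\ba$, and
$\varsigma_g=\int\varsigma_\ba\,d\mu(\ba)$. Average the sum in the hypothesis
over $J$ consecutive shifts of $t$, and apply the Cauchy--Schwarz inequality.
This gives
\[
c^2\ \leq\ \int\Bigl|\frac1J\sum_{j<J}\ee\bigl(j(x-\theta(\ba))\bigr)\Bigr|^2
d\varsigma_\ba(x).
\]
As $J\to\infty$, the right side tends to $\varsigma_\ba\{\theta(\ba)\}$. Now
integrate over $\ba$.
\end{proof}

\begin{thm}\label{T:eigen}
Let $D\geq3$, and let $\alpha\in\R$ be $\TC$-approximable (for example,
algebraic). Then there is a reversible cellular automaton on some full shift
$\AZD$ which has the eigenvalue $\ee(\alpha)$ for the uniform measure.
\end{thm}
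\begin{proof}
It suffices to take $D=3$, since in higher dimensions we can run independent
copies on parallel three-dimensional slices.

Use the $\TC$ approximation to choose multiples $\alpha_n$ of
$M_n^{-(2h+6)}$ with $|\alpha-\alpha_n|\leq M_n^{-(2h+6)}$. Thus
$\alpha_{n/2}$ is a multiple of $M^{-(h+3)}$, and lies within $M^{-(h+3)}$ of
$\alpha$. Let the rate of an agent of size $n$ be
\[
\beta_n\ :=\ 4nM^{h+2}(\alpha_n-\alpha_{n/2}).
\]
Then $|\beta_n|\leq8n/M\leq1$ and $\beta_nM^{h+4}/2\in\Z$. For large $n$, the
required precision of $(2h+6)bn$ bits is less than $M$, so it can be written
in unary as a string of length $M$. Hence $\beta_n$ has bounded height, by
Proposition \ref{P:tc} and Example \ref{X:digits}.

Let $\Phi$ be the resulting CA, and fix a large $n$. Since $T=2nKM^h$, the sum
(\ref{E:omega}) telescopes, and $\omega(\ba)=(\alpha-\alpha_{n/2})/K$ for all
$\ba\in\gG_n$.

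Consider the agents of size $n$ on the ring through the layer 1 gate of the
origin. If exactly one of them has least label word, and it is beginning a
round, use its registers to define
\[
g\ :=\ \ee\bigl(Y/M^2+2nM^h\alpha_{n/2}\,\nu\bigr).
\]
Otherwise put $g:=0$. Along the orbit of $\ba\in\gG_n$, this agent is always
$A_n$. The second term in the exponent increases by $T\alpha_{n/2}/K$ modulo
$1$ in each round. This remains true when $\nu$ wraps around, because
$2nM^{2h+4}\alpha_{n/2}\in\Z$. So Proposition \ref{P:dial} gives
\[
g(\Phi^t\ba)\ =\ \ee\bigl(\theta_1+t\alpha/K+O(1/M)\bigr)
\]
for $t$ in one residue class modulo $T$, where $\theta_1$ does not depend on
$t$. For all other $t$ we have $g(\Phi^t\ba)=0$. Apply Lemma \ref{L:spectral}
with $\theta\equiv\alpha/K$ and $c=1/2T$. Since $\mu(\gG_n)>0$, the measure
$\varsigma_g$ has an atom at $\alpha/K$.

Thus $\ee(\alpha/K)$ has an eigenfunction $f$. The function which equals
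$(f/|f|)^K$ where $f\neq0$, and vanishes elsewhere, is an eigenfunction for
$\ee(\alpha)$.
\end{proof}

\begin{cor}
If $\alpha$ in Theorem \ref{T:eigen} is irrational, then the rotation of
$\R/\Z$ by $\alpha$, with Lebesgue measure, is a measurable factor of
$(\AZD,\mu,\Phi)$.
\end{cor}
\begin{proof}
Let $f$ be an eigenfunction for $\ee(\alpha)$. Each $f\circ\sigma^\fz$ is one
too. The sets $\{f\circ\sigma^\fz\neq0\}$ are $\Phi$-invariant, and they cover
almost everything because $\mu$ is shift-ergodic. Enumerate $\Z^D$, and send
$\ba$ to the argument of the first nonzero $f(\sigma^\fz\ba)$, divided by
$2\pi$. This map intertwines $\Phi$ with the rotation, whose only invariant
probability measure is Lebesgue measure.
\end{proof}

Some hypothesis on $\alpha$ is necessary.

\begin{prop}\label{P:computable}
If $\ee(\alpha)$ is an eigenvalue of a surjective CA with the uniform measure,
in any dimension, then $\alpha$ is computable.
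\end{prop}
\begin{proof}
Indicators of cylinders span a dense subspace of $L^2(\mu)$. So there are such
an indicator $g$ and a rational $c>0$ with $\varsigma_g\{\alpha\}\geq c$. The
functions
\[
p_J(\theta)\ :=\ \Bigl\|\frac1J\sum_{j<J}\ee(-j\theta)\,g\circ\Phi^j\Bigr\|_2^2
\]
are trigonometric polynomials, whose rational coefficients can be computed from
$J$. Also $\inf_Jp_J(\theta)=\varsigma_g\{\theta\}$. Only finitely many atoms
have mass at least $c$, so some closed interval $I$ with rational endpoints
contains $\alpha$ and no other such atom. We can enumerate the rational open
intervals on whose closure some $p_J$ is less than $c$. They cover
$I\setminus\{\alpha\}$ and miss $\alpha$. By compactness, the part of $I$ not
yet covered shrinks to $\alpha$.
\end{proof}

\begin{thm}\label{T:sc}
For every $D\geq3$, there are a reversible cellular automaton on some full
shift $\AZD$ and a function $g\in L^2(\mu)$ such that $\varsigma_g$ has a
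nonzero singular continuous part.
\end{thm}
\begin{proof}
Again take $D=3$. Let the rate of an agent of size $n$ be $\xi/M$, where
$\xi\in[0,M)$ is the integer whose digits are the first $n$ labels of its
parent. This has bounded height by Proposition \ref{P:parent}(c). Fix a large
$n$, and define $g$ as in the proof of Theorem \ref{T:eigen}, but with the
value $\ee(Y/M^2)$. By Proposition \ref{P:dial} and Lemma \ref{L:spectral},
$\varsigma_g$ dominates a positive multiple of the image of $\mu|_{\gG_n}$
under $\omega$. It suffices to show that this image is singular and has no
atoms.

The term of (\ref{E:omega}) with index $n'$ is a nonnegative multiple of
$1/(2T_{n'}M_{n'}^3)$. The later terms add up to at most
$1/(T_{2n'}M_{n'}^4)$, which is smaller. So $\omega\in[0,1)$ determines every
$\xi_{n'}$. Given static data satisfying (G1), a prescribed word of $n'$ labels
occurs on some near ring of length at least $n'$ with probability at most
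$X_{n'}^{100}/M_{n'}$. This tends to $0$ as $n'\to\infty$, so there are no
atoms.

The terms up to index $n'$ can be chosen in at most
$M_nM_{2n}\cdots M_{n'}\leq M_{n'}^2$ ways. Hence $\omega(\gG_n)$ is covered by
$M_{n'}^2$ intervals of length $M_{n'}^{-4}$, for every $n'$. So it is
Lebesgue null.
\end{proof}

\subsection*{Conclusion}

In dimensions three and higher, a reversible cellular automaton started from
uniform noise can sustain an exact irrational frequency. Several problems are
left open.
\begin{enumerate}
\item Do irrational eigenvalues occur when $D=1$ or $D=2$? Our chain of
parents depends on (G4): a long ring almost always meets a much longer one.
This is false for critical percolation loops confined to a single plane.
\item Exactly which $\alpha$ occur? There is a wide gap between Theorem
\ref{T:eigen} and Proposition \ref{P:computable}.
\item The automaton of Theorem \ref{T:sc} is not ergodic, because it has
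static data. Can an ergodic CA have singular continuous spectrum? Can it fail
to be mixing?
\item Our alphabets are enormous. Is there an example with two symbols, or
with a simple local rule?
\end{enumerate}

\end{document}
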